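\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\e{\varepsilon}\def\f{\phi}
\def\g{\gamma}\def\k{\kappa}\def\th{\theta}\def\l{\lambda}\def\La{\Lambda}
\def\m{\mu}\def\p{\pi}\def\r{\rho}\def\s{\sigma}\def\t{\tau}\def\om{\omega}\def\z{\zeta}
\def\E{\mathbf{E}}\def\Pr{\mathbf{Pr}}\def\Var{\mathbf{Var}}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cT{\mathcal T}\def\cX{\mathcal X}
\def\bT{\mathbb T}\def\bd{\mathbf d}\def\se{\mathsf e}\def\one{\mathbf 1}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\beq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A limit law for the cover time of the emerging giant}
\author{Claude}
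\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p=\frac{1+\e}{n}$, where $\e=O(1)$ and $N=\e^3n\to\infty$. We show that a simple random walk covers the giant component of $G_{n,p}$ in
$\s n\log N\,(\log N+\log\log N+2\k+2Y)$
steps, where $Y$ is asymptotically a standard Gumbel variable and $\s,\k$ depend only on $\e$. This holds conditionally on the graph and from every starting vertex. We also find the cover time itself up to an error $o(n\log N)$. Previously the leading term was known, from the work of Cooper and Frieze for constant $\e$ and of Frieze, Pegden and Tkocz for $\e\to0$.
\end{abstract}

\section{Introduction}
Let $\t_{cov}$ be the number of steps that a simple random walk needs to visit all the vertices of a finite connected graph $G$. We write $\Pr_v$ and $\E_v$ for probability and expectation when $G$ is given and the walk starts at $v$. The {\em cover time} of $G$ is $C_G=\max_v\E_v\t_{cov}$. By two theorems of Feige \cite{Feige1}, \cite{Feige2}, it lies between $(1-o(1))n\log n$ and $(\frac4{27}+o(1))n^3$ when $G$ has $n$ vertices. Cooper and Frieze have found its leading term for many random graphs, among them $G_{n,p}$ above the connectivity threshold \cite{CF1} and random regular graphs \cite{CF2}.

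This paper concerns the giant component $C_1$ of $G_{n,p}$. Throughout, $p=c/n$, $c=1+\e$ and $N=\e^3n\to\infty$. We let $\m\in(0,1)$ solve $\m e^{-\m}=ce^{-c}$ and put
\[
\l=\log\frac1\m,\qquad \s=\frac{c^2-\m^2}{4c\l}.
\]
For small $\e$ we have $\l=\e+O(\e^2)$ and $\s=1-\frac76\e+O(\e^2)$. The next theorem collects what was known. We write $A\approx B$ for $A=(1+o(1))B$.

\begin{theorem}\label{known}
Each of the following holds with high probability (w.h.p.).
\begin{description}
\item[\cite{CFgiant}] (Cooper and Frieze) If $\e$ is constant, then $C_{C_1}\approx\s n\log^2n$.
\item[\cite{BDNP}] (Barlow, Ding, Nachmias and Peres) If $\e\to0$, then $C_{C_1}$ has order $n\log^2N$.
\item[\cite{CFL}] (Cooper, Frieze and Lubetzky) If $\e\to0$, then the cover time of the 2-core of $C_1$ is asymptotic to $\frac14\e n\log^2N$.
\item[\cite{FPT}] (Frieze, Pegden and Tkocz) If $\e\to0$, then $C_{C_1}\approx n\log^2N$.
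\end{description}
\end{theorem}

These results leave open the lower order terms, and the size and law of the fluctuations. Limit laws for $\t_{cov}$ are known for several more homogeneous graphs. See Belius \cite{Bel} for tori of dimension at least three, Cortines, Louidor and Saglietti \cite{CLS} and Dembo, Rosen and Zeitouni \cite{DRZ} for the binary tree, and the recent paper of Hartung and Klippel \cite{HK} for random regular graphs. We prove such a law for the giant. It applies as soon as the giant emerges and for as long as the average degree stays bounded.

\begin{theorem}\label{main}
There is a continuous function $\k:[0,\infty)\to\mathbb R$ with the following property. Let $\e=\e(n)=O(1)$ and $N=\e^3n\to\infty$. For the walk on $C_1$, define $Y$ by
\[
\t_{cov}=\s n\log N\,\big(\log N+\log\log N+2\k(\e)+2Y\big).
\]
Then w.h.p.
\begin{enumerate}[(a)]
\item $\displaystyle\max_{v\in C_1}\ \sup_{x\in\mathbb R}\big|\Pr_v(Y\leq x)-e^{-e^{-x}}\big|=o(1)$;
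\item $C_{C_1}=\s n\log N\,\big(\log N+\log\log N+2\k(\e)+2\g+o(1)\big)$, where $\g$ is Euler's constant.
\end{enumerate}
\end{theorem}

The function $\k$ is defined in \eqref{kappa}. For the emerging giant only its value at zero matters, and this is
\[
\k(0)=\log\big(\sqrt{2\p}\,a\,\E e^{R}\big).
\]
Here $R$ is the resistance from the root to infinity in a binary tree whose edges have independent Exp(1) resistances. The constant $a$ is given by $\Phi(x)\approx a\sqrt\p\,x^{1/4}e^{-2\sqrt x}$ as $x\to\infty$, where $\Phi$ is the unique positive solution on $(0,\infty)$ of
\beq{ode}{
x\Phi''=\Phi+\tfrac12\Phi^2,\qquad \Phi(\infty)=0,\qquad \Phi(x)\text{ has order }1/x\text{ as }x\to0.
}
We do not know a closed form for $\k(0)$, and we do not treat the case $np\to\infty$.

The proof in \cite{FPT} goes through the Gaussian free field, using Zhai's refinement \cite{Z} of the theorem of Ding, Lee and Peres \cite{DLP}. On the giant the error term of \cite{Z} has order $n\log^{3/2}N$, which exceeds all the new terms in Theorem \ref{main}. We therefore work with local times directly, guided by the following count. The giant consists of its 2-core and of order $N/\l$ attached trees. A tree reaches depth $r/\l$ with probability of order $\l e^{-r}$, and a vertex at that depth is missed for $4\s nU$ steps with probability roughly $e^{-U/r}$. So the number of unfinished trees should have order $Nh(U)$, where
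\beq{h}{
h(x)=\int_0^\infty e^{-r-x/r}\,dr,\qquad h(x)\approx\sqrt\p\,x^{1/4}e^{-2\sqrt x}\quad\text{as }x\to\infty.
}
The maximum of the integrand accounts for the results of \cite{CFgiant} and \cite{FPT}, and the width of its peak gives the term $\log\log N$. For a limit law we need the constant in front as well. One factor of it comes from the clustering of unvisited vertices inside a tree, and another from the fluctuations of the local times on the 2-core.

Section \ref{tools} identifies these two factors and sets up the other tools. Section \ref{prf} contains the proof of Theorem \ref{main}.

\section{Tools}\label{tools}
Until the last paragraph of the paper we assume that $\e\to\e_0\in[0,\infty)$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. Implied constants may depend on $\e_0$. The notation $O_P$ refers to boundedness in probability. For standard facts on electrical networks and spectral gaps see \cite{LPW}.

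\subsection{Structure of the giant}
Let $\La=c-\m$ and $p_k=e^{-\La}\La^k/k!$. Then $e^{-\La}=\m/c$ and $\l\asymp\La\asymp1-\m\asymp\e$. Let $\bd$ be a random degree sequence with all entries at least three, in which the number $N_k$ of entries equal to $k$ satisfies
\beq{deg}{
\sum_{k\geq3}k^2|N_k-np_k|=O_P(N^{1/2}).
}
Following Ding, Kim, Lubetzky and Peres \cite{DKLP}, we build a multigraph $H$ from $\bd$.
\begin{enumerate}[Step 1.]
\item Let the {\em kernel} $K_1$ be given by the configuration model with degrees $\bd$.
\item Obtain the {\em core} $K_2$ by subdividing each edge $e$ of $K_1$ into a path $P_e$. The lengths are independent, with $\Pr(|P_e|>k)=\m^k$ for $k\geq0$.
\item Obtain $H$ by making each $v\in V:=V(K_2)$ the root of an independent Galton-Watson tree $T_v$ with Poisson($\m$) offspring.
\end{enumerate}
Let $T$ be such a tree and let $T_y$ be the subtree of descendants of $y\in T$, including $y$. The usual moment formulas give
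\beq{moments}{
\E|T|=\frac1{1-\m},\qquad \E|T|^2\lesssim\l^{-3},\qquad \E\sum_{y\in T}|T_y|^2=\E|T|\cdot\E|T|^2\lesssim\l^{-4}.
}
The probability $s_k$ that $T$ reaches depth $k$ satisfies $s_{k+1}=1-e^{-\m s_k}$. Hence $\frac12\leq\frac1{s_{k+1}}-\frac1{\m s_k}\leq1$, and so
\beq{height}{
s_k\asymp\frac{\m^k}{1+\m+\dots+\m^k}.
}
Let $K_i$ have $n_i$ vertices and $m_i$ edges. We have $\sum_{k\geq2}p_k=\La(1-\m)/c$. So \eqref{deg}, \eqref{moments} and Chebyshev's inequality show that, up to factors $1+O_P(N^{-1/2})$,
\beq{sizes}{
m_1=\frac{\La^2(1-\m)}{2c}n,\qquad m_2=\frac{\La^2}{2c}n,\qquad n_2=\frac{\La(1-\m)}cn,\qquad |V(H)|=\frac\La cn.
}
In particular $m_1\asymp N$ and $m_2\asymp n_2\asymp N/\l$ w.h.p.

We need the well known expansion of the kernel, proved in \cite{DKLP} for $\e\to0$. Let $d(S)$ be the sum of the degrees in $S$.

\begin{lemma}\label{expander}
There is an absolute constant $\a>0$ such that w.h.p. every $S\subseteq V(K_1)$ with $d(S)\leq m_1$ sends at least $\a d(S)$ edges to its complement.
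\end{lemma}
\begin{proof}
Let $D=2m_1$ and $s=d(S)$, and let $\mathrm{Ent}$ be the binary entropy function in natural units. If $S$ fails, then it spans at least $j=\lceil(1-\a)s/2\rceil$ edges. This has probability at most
\[
\binom{D/2}{j}\binom s{2j}\binom D{2j}^{-1}\leq\binom s{2j}\binom D{2j}^{-1/2}\lesssim s^{1/4}\exp\set{s\,\mathrm{Ent}(\a)-\tfrac{1-\a}2D\,\mathrm{Ent}(s/D)}.
\]
All degrees are at least three, so at most $\exp\{\frac13D\,\mathrm{Ent}(s/D)\}$ sets have $d(S)=s$. Since $D\,\mathrm{Ent}(s/D)\geq s\log(D/s)$, for small $\a$ the union bound is $O\big(\sum_{s\leq D/2}s^{1/4}(s/D)^{s/10}\big)=o(1)$.
\end{proof}

The next theorem is due to \cite{DKLP} for $\e\to0$ and to Ding, Lubetzky and Peres \cite{DLuP} for constant $\e$. We include an argument for $\e_0>0$ because we allow $\e$ to vary with $n$.

\begin{theorem}\label{contig}
There is a choice of $\bd$ satisfying \eqref{deg} such that, for every graph property $\cA$, if $\Pr(H\in\cA)\to0$ then $\Pr(C_1\in\cA)\to0$.
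\end{theorem}
\begin{proof}
Suppose that $\e_0=0$. Let $\La'$ be normal with mean $\La$ and variance $1/(\e n)$. Take $n$ independent Poisson($\La'$) variables, keep those that are at least three, and condition their sum to be even. Theorem 2 of \cite{DKLP} is the required implication for this $\bd$. Condition \eqref{deg} holds because $\La'/\La=1+O_P(N^{-1/2})$ and $\sum_{k\geq3}k^2(np_k)^{1/2}\lesssim N^{1/2}$.

Now let $\e_0>0$, so that $N\asymp n$. Let $\bd$ list the degrees that are at least three in the 2-core of $C_1$. We use three known facts.
\begin{itemize}
\item $|V(C_1)|=\La n/c+O_P(\sqrt n)$; see \cite{PW} or \cite[Theorem 1]{BR}.
\item The 2-core of $G_{n,p}$ has $n\sum_{k\geq2}p_k+O_P(\sqrt n)$ vertices and $\frac n2\sum_{k\geq2}kp_k+O_P(\sqrt n)$ edges; see \cite[Theorem 1.2]{JL}.
\item A configuration with $\sum d_i^2\lesssim\sum d_i\to\infty$ is simple with probability $\Omega(1)$; see \cite{J}.
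\end{itemize}
Given its vertex set and number of edges, the 2-core of $G_{n,p}$ is a uniform graph of minimum degree at least two. Its degrees are therefore obtained as follows: take independent Poisson($\La$) variables conditioned to be at least two, condition on their sum, and reweight by the probability that the configuration is simple. By the local limit theorem, conditioning the sum on a value within $O(\sqrt n)$ of its mean multiplies the probability of an event determined by half of the variables by $O(1)$. Treating the two halves separately, we get \eqref{deg} before the reweighting. By the third fact the reweighting has bounded density, so \eqref{deg} survives it. W.h.p. the components other than $C_1$ contain at most one cycle each. Hence $\bd$ satisfies \eqref{deg}.

Fix $\bd$ for which the left side of \eqref{deg} is at most $A\sqrt n$. Label the vertices of $H$, and relabel those of $C_1$, by $1,2,\dots$ in random order. Let $F$ be a connected simple graph on $[s]$ whose kernel has degrees $\bd$. It has $m=s+m_1-n_1$ edges. Multiplying the probabilities in Steps 1--3 shows that $\Pr(H=F\mid\bd)$ is $(\m e^{-\m})^s/s!$ times a function of $\bd$. Suppose that $|s-\La n/c|\leq B\sqrt n$. Then $G_{n-s,p}$ is subcritical, so
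\[
\Pr(C_1=F)\approx\binom nsp^m(1-p)^{s(n-s)+\binom s2-m}.
\]
Up to a function of $\bd$ and a factor $1+o(1)$, the ratio of the two probabilities is
\[
\varrho(s)=\frac{n!}{(n-s)!\,n^s}\,e^{cs}(1-p)^{sn-s(s+3)/2}.
\]
In our range of $s$,
\[
\log\frac{\varrho(s+1)}{\varrho(s)}=\log\brac{1-\frac sn}+\frac{cs}n+O(n^{-1})=O(n^{-1/2}),
\]
so $\varrho$ varies by a bounded factor. If $B$ is large in terms of $A$, then with probability $\Omega(1)$ the graph $H$ is simple, is connected and has its size in this range. It follows that
\[
\Pr\big(C_1\in\cA,\ \big||V(C_1)|-\La n/c\big|\leq B\sqrt n\ \big|\ \bd\big)=O_{A,B}\big(\Pr(H\in\cA\mid\bd)\big).
\]
Average over $\bd$, and let $n$, then $B$, then $A$ tend to infinity.
\end{proof}

From now on we work with $H$.

\subsection{Local times}
We let the walk wait an independent Exp(1) time before each step. The time to cover is then a sum of $\t_{cov}$ such variables. It has the same mean as $\t_{cov}$ and differs from it by $O_P(\t_{cov}^{1/2})$. So it suffices to prove Theorem \ref{main} in continuous time, and we keep the symbol $\t_{cov}$. Give each edge of $H$ resistance $\l$. The {\em local time} $L_y$ is $\l$ times the time spent at $y$, divided by the degree of $y$ in $H$.

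Let $X$ be the diffusion on $[0,\infty)$ with generator $x\frac{d^2}{dx^2}$, absorbed at $0$, and let $Q_t$ be its semigroup. If $X_0=x$, then $X_t$ is a sum of Poisson($x/t$) independent exponentials of mean $t$. Thus it has mean $x$ and variance $2xt$. Writing $\se_r(x)=e^{-x/r}$ and $\se_0=\one_{\{0\}}$, we have
\beq{laplace}{
Q_t\se_r=\se_{r+t},\qquad \Pr(X_t\leq y\mid X_0=x)\leq e^{-(\sqrt x-\sqrt y)^2/t}\quad(y\leq x).
}
The inequality is the Chernoff bound that comes from the identity.

Suppose that $v$ and $w$ have effective resistance $t$. The excursions from $v$ that reach $w$ occur at rate $1/t$ per unit of $L_v$, and each adds an exponential of mean $t$ to $L_w$. So the excursions made before $L_v$ reaches $x$ contribute a copy of $X_t$ with $X_0=x$. In particular, at any time,
\beq{kklv}{
\Pr(L_v\geq x,\ L_w\leq y)\leq e^{-(\sqrt x-\sqrt y)^2/t}\qquad(y\leq x).
}
This is a form of an inequality of Kahn, Kim, Lov\'asz and Vu \cite{KKLV}.

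Let $d_v$ be the degree of $v$ in $K_2$ and $\p_v=d_v/2m_2$. We call $\sum_{v\in V}\p_vL_v$ the {\em clock}. Let $\cT(U)$ be the time at which it reaches $U$, and let $L_y(U)$ be the local times then. The clock stops while the walk is outside $K_2$. Indexed by the clock, the walk becomes a simple random walk $\cX$ on $K_2$ with jump rate $2m_2/\l$, and $L_v(U)=\p_v^{-1}\int_0^U\one_{\cX_t=v}\,dt$ for $v\in V$.

Given $\cX$, the excursions into different trees are independent. Inside a tree the local times form a branching Markov chain: given the local time at a vertex, those at its children are independent steps of $Q_\l$. Let $q_T(x)$ be the probability that this chain vanishes somewhere on $T$ when its value at the root is $x$. Then $q_T$ is nonincreasing and $q_T(0)=1$. Put $q_v=q_{T_v}$. For a walk started in $K_2$,
\beq{product}{
\Pr\big(\t_{cov}\leq\cT(U)\mid H,\cX\big)=\prod_{v\in V}\big(1-q_v(L_v(U))\big).
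}

\subsection{Galton-Watson trees}
This section finds the factor that comes from clustering inside a tree. The covering of critical Galton-Watson trees was studied through such branching descriptions by Aldous \cite{Ald} and by Andriopoulos, Croydon, Margarint and M\'enard \cite{ACMM}. We need the far tail for subcritical trees, uniformly as they approach criticality.

\begin{lemma}\label{trees}
There is a constant $a=a(\e_0)\in(0,\infty)$ such that, whenever $x=x(n)\to\infty$,
\[
\E\,q_T(x)\approx a\l h(x)\qquad\text{and}\qquad \E\big(q_T(x)^2\big)=o(\l h(x)).
\]
If $\e_0=0$, then $a=\lim_{x\to\infty}\Phi(x)/h(x)$, where $\Phi$ is the unique positive solution of \eqref{ode}.
\end{lemma}
\begin{proof}
Let $\f=\l^{-1}\E q_T$, so that $\f\leq\f(0)=1/\l$. The subtrees at the children of the root form a Poisson process. Hence
\beq{recursion}{
\l\f(x)=1-\exp\set{-\l e^{-\l}Q_\l\f(x)}\qquad(x>0).
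}
In particular $\l\f\leq1-1/e$ on $(0,\infty)$. As $u\leq-\log(1-u)\leq u+u^2$ for $0\leq u\leq1-1/e$, we can rewrite \eqref{recursion} as
\beq{w}{
\f=w\,e^{-\l}Q_\l\f\quad\text{on }(0,\infty),\qquad w=\frac{\l\f}{-\log(1-\l\f)},\qquad\frac1{1+\l\f}\leq w\leq1.
}
For $0\leq s\leq\l$ let $\f_s=e^{-s}Q_s\f$. We divide the argument into five claims.

\begin{claim}\label{c1}
$e^{-x}/(x+\l)\lesssim\f(x)\lesssim1/x$ for $x>0$.
\end{claim}
\begin{claim}\label{c2}
$\f_s(x)\lesssim h(x)$ for $x\geq1$ and $0\leq s\leq\l$. Also there are finite numbers $\eta_y$, independent of $n$ and tending to $0$ as $y\to\infty$, such that
\beq{sandwich}{
e^{-\eta_y}\inf_s\frac{\f_s(y)}{h(y)}\leq\frac{\f(x)}{h(x)}\leq\sup_s\frac{\f_s(y)}{h(y)}\qquad(x\geq y\geq1).
}
In particular $\f\asymp h$ on $[1,\infty)$.
\end{claim}
\begin{claim}\label{c3}
Problem \eqref{ode} has a unique positive solution $\Phi$. If $\e_0=0$, then $\f_s(y)\to\Phi(y)$ for each $y>0$, uniformly in $s$.
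\end{claim}
\begin{claim}\label{c4}
If $\e_0>0$, then $\f(x)/h(x)$ converges as $n,x\to\infty$ to a limit depending only on $\e_0$.
\end{claim}
\begin{claim}\label{c5}
$\E(q_T(x)^2)\lesssim\l h(x/3)^2$ for $x\geq1$.
\end{claim}

These imply the lemma. If $\e_0=0$, then letting $n\to\infty$ in \eqref{sandwich} shows that $\Phi/h$ decreases on $[1,\infty)$ to a limit $a>0$. Taking $y$ large in \eqref{sandwich} then gives $\f(x)\approx ah(x)$. If $\e_0>0$, then the limit in Claim \ref{c4} is positive by Claim \ref{c2}. Finally $h(x/3)^2=o(h(x))$ by \eqref{h}, because $4/\sqrt3>2$.

Before proving the claims we record some facts about $X$. In this proof $\E_x$ refers to $X_0=x$. Let $S_y$ be the time at which $X$ hits $y$. By \eqref{laplace}, $S_0\leq t$ has probability $e^{-x/t}$. Therefore
\beq{hit}{
\E_xe^{-uS_0}=h(ux)\quad(u>0),\qquad \E_xe^{-S_y}=h(x)/h(y)\quad(x\geq y).
}
Let $\cG=\l\sum_{j\geq0}e^{-j\l}Q_{j\l}$. The function $t\mapsto e^{-t-x/t}$ is unimodal with supremum $e^{-2\sqrt x}$, so
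\[
e^{-r}\cG\se_r(x)=\int_r^\infty e^{-t-x/t}\,dt+O\big(e^{-2\sqrt x}\big).
\]
Also $h_2(x):=h(2x)=\int_0^\infty2e^{-2r}\se_r(x)\,dr$. Using \eqref{h} we obtain, uniformly in $n$,
\beq{green}{
\cG\se_r\lesssim e^rh,\qquad \cG h_2\lesssim h,\qquad\lim_{x\to\infty}\frac{\cG\se_r(x)}{h(x)}=e^r,\qquad\lim_{x\to\infty}\frac{h(x)^2}{h_2(x)}=0.
}

\paragraph{Proof of Claim \ref{c1}}
A vertex at depth $k=\lceil x/\l\rceil$ has local time zero with probability $e^{-x/k\l}\geq1/e$. With \eqref{height} this gives the lower bound. For the upper bound let $f(x)=D/(x+D\l)$, where $D\geq1$. Since $\E_xX_\l=x$,
\[
Q_\l f(x)=f(x)+\frac{f(x)^2}D\,\E_x\frac{(X_\l-x)^2}{X_\l+D\l}.
\]
Splitting at $X_\l=x/2$ and using \eqref{laplace}, we see that the last expectation is at most $4\l+\l^{-1}x^2e^{-x/12\l}\lesssim\l$. So for a large constant $D$ we have $\l Q_\l f\leq\l f+(\l f)^2/2\leq-\log(1-\l f)$ on $(0,\infty)$. Also $f(0)=1/\l$. Truncate $T$ at depth $k$. Induction on $k$, using the recursion \eqref{recursion}, shows that the corresponding version of $\f$ is at most $f$. Now let $k\to\infty$.

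\paragraph{Proof of Claim \ref{c2}}
By Markov's inequality and \eqref{laplace},
\[
\tfrac12e^{-\l}\f(2)\leq\f_s(1)\leq\f(1/2)+\l^{-1}e^{-1/12\l}.
\]
So $\f_s(1)\asymp1$ by Claim \ref{c1}. Let $S=S_y$, and let $S^+$ be the first point of the grid $\set{0,\l,2\l,\dots}$ that is at least $S$. Iterate \eqref{w} up to time $S^+$, which is optional stopping for a bounded martingale, and then apply the strong Markov property at $S$. This gives
\beq{FK}{
\f(x)=\E_x\Big(e^{-S}\f_{S^+-S}(X_S)\prod_{j\l<S}w(X_{j\l})\Big).
}
The upper bound in \eqref{sandwich} follows from $w\leq1$ and \eqref{hit}. The same argument, with $y=1$ and the grid shifted by $s$, gives $\f_s\lesssim h$ on $[1,\infty)$.

For the lower bound, reweight the law of $X$ by the density $e^{-S}h(y)/h(x)$. By \eqref{w}, the product in \eqref{FK} is at least $\exp\{-\l\sum_{j\l<S}\f(X_{j\l})\}$. By the Markov property and \eqref{hit}, the reweighted mean of $\l\sum_{j\l<S}\f(X_{j\l})$ is at most
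\[
\frac{\cG(\f h\one_{(y,\infty)})(x)}{h(x)}\lesssim\sup_{x'\geq y}\frac{h(x')^2}{h_2(x')}.
\]
Here we used \eqref{green}, which also shows that the right side tends to $0$ as $y\to\infty$. Jensen's inequality completes the proof.

\paragraph{Proof of Claim \ref{c3}}
We start with uniqueness. The difference $f$ of two distinct solutions $\Phi_1,\Phi_2$ satisfies $xf''=(1+\frac12\Phi_1+\frac12\Phi_2)f$ and $f(\infty)=0$. If $f$ had a zero, it would vanish beyond that zero by the maximum principle, and hence everywhere. So we may assume that $\Phi_2>\Phi_1$. Both functions are convex, so their derivatives vanish at infinity. Thus $W=\Phi_1\Phi_2'-\Phi_2\Phi_1'$ satisfies
\[
W(\infty)=0,\qquad W'=\frac{\Phi_1\Phi_2(\Phi_2-\Phi_1)}{2x}>0.
\]
It follows that $W<0$, so $\Phi_2/\Phi_1$ is decreasing and is bounded away from $1$ near $0$. For small $x$ we then get $W'\gtrsim x^{-4}$, so $-W\gtrsim x^{-3}$ and $-(\Phi_2/\Phi_1)'=-W/\Phi_1^2\gtrsim1/x$. This makes $\Phi_2/\Phi_1$ unbounded near $0$, contrary to \eqref{ode}.

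Now let $\l\to0$. The functions $\f$ are monotone. By Claim \ref{c1} and Helly's theorem, every subsequence has a further subsequence that converges to a monotone function $\Phi$ at its continuity points, where $e^{-x}/x\lesssim\Phi(x)\lesssim1/x$. At a continuity point $y$ we have $\f(y')\to\Phi(y)$ whenever $y'=y'(n)\to y$. Hence $\f_s(y)\to\Phi(y)$ uniformly in $s$, since the event $X_s\leq y/2$ contributes at most $\l^{-1}e^{-y/12\l}$.

Take continuity points $0<y_1<x<y_2$. Identity \eqref{FK} also holds when $S$ is the exit time from $(y_1,y_2)$. On this interval $\log w=-\l\f/2+O(\l^2)$, and $X$ spends no time at the countably many discontinuities of $\Phi$. By bounded convergence,
\[
\Phi(x)=\E_x\Big(\Phi(X_S)\exp\Big\{-\int_0^S\big(1+\tfrac12\Phi(X_t)\big)dt\Big\}\Big).
\]
The right side is continuous in $x$, so the monotone function $\Phi$ has no jumps. By the Feynman-Kac formula it solves \eqref{ode}. This proves existence, and uniqueness gives convergence of the whole sequence.

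\paragraph{Proof of Claim \ref{c4}}
Let $\Psi=\l^{-1}(\f-e^{-\l}Q_\l\f)$, so that $\f=\cG\Psi$. Now $\l$ is bounded away from $0$, so \eqref{w} and Claim \ref{c2} give $|\Psi|\lesssim h^2$. Let $\Psi_0$ be the function $\Psi$ for $\e=\e_0$. The law of $T$ is continuous in $\m$ in total variation. For a fixed $T$ and $x>0$, inclusion-exclusion shows that $q_T(x)$ is a finite linear combination of decaying exponentials in $x/\l$. Hence $\Psi\to\Psi_0$ uniformly, and $\Psi_0$ is a continuous function plus a multiple of $\se_0$.

Fix $\d>0$. Since $h^2=o(h_2)$, the continuous part is within $\d h_2$ of a continuous function $f_1$ of compact support. By the Weierstrass theorem, $e^xf_1(x)$ is within $\d$ of a polynomial in $e^{-x}$. As $e^{-x}\lesssim h_2(x)$, we obtain a finite sum $f=\sum_iu_i\se_{r_i}$, depending only on $\d$ and $\e_0$, with $|\Psi-f|\lesssim\d h_2$ for large $n$. By \eqref{green},
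\[
\f(x)/h(x)=\sum_iu_ie^{r_i}+O(\d)+o(1)\qquad\text{as }n,x\to\infty.
\]
Since $\d$ is arbitrary, the limit exists.

\paragraph{Proof of Claim \ref{c5}}
Let $\psi(x,x')=\l^{-1}\E(q_T(x)q_T(x'))$, so $\psi(x,x')\leq\min(\f(x),\f(x'))$. If two independent chains on $T$ have positive root values and both vanish somewhere, then they do so in the subtree of one child of the root or in the subtrees of two different children. Since $e^{-\l}Q_\l\f\leq2\f$ by \eqref{w}, the union bound gives
\[
\psi(x,x')\leq e^{-\l}(Q_\l\otimes Q_\l)\psi(x,x')+4\l\f(x)\f(x')\qquad(x,x'>0).
\]
Run independent copies $X,X'$ from $x\geq1$, and let $S$ be the first time that one of them hits $1$. Iterating as for \eqref{FK},
\[
\psi(x,x)\leq\E\big(e^{-S}\f_{S^+-S}(\max(X_S,X_S'))\big)+4\l\,\E\sum_{j\l<S}e^{-j\l}\f(X_{j\l})\f(X'_{j\l}).
\]
Put $M_t=h(X_t/3)h(X'_t/3)$. By \eqref{hit}, $e^{-2t/3}M_t$ is a supermartingale. By Claim \ref{c2} and the monotonicity of $h$,
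\[
\psi(x,x)\lesssim\E(e^{-S}M_S)+\l\sum_{j\geq0}e^{-j\l}\E M_{j\l}\leq M_0\Big(1+\l\sum_{j\geq0}e^{-j\l/3}\Big)\lesssim h(x/3)^2.
\]
This proves the last claim, and with it Lemma \ref{trees}.
\end{proof}

\subsection{A first visit lemma for local times}
The walk $\cX$ has Dirichlet form $\cE(f)=\l^{-1}\sum_{vw\in E(K_2)}(f(v)-f(w))^2$ on $L^2(\p)$. Let $\xi_1\leq\xi_2\leq\cdots$ be its nonzero eigenvalues, with orthonormal eigenfunctions $f_j$. Put
\[
\z=\frac1{\xi_1},\qquad g(v,w)=\sum_j\frac{f_j(v)f_j(w)}{\xi_j},\qquad g_v=g(v,v).
\]
Then $|g(v,w)|\leq\sqrt{g_vg_w}$ and
\beq{repro}{
\Var_\p f\leq\z\,\cE(f),\qquad \cE(g(v,\cdot),f)=f(v)-\p(f).
}
The following lemma does the work of the First Visit Time Lemma of Cooper and Frieze \cite{CFgiant}. It is a variant of the exponential approximation of Aldous and Brown \cite{AB}.

\begin{lemma}\label{FVL}
Let $v_1,\dots,v_k\in V$, not necessarily distinct, and let $r_1,\dots,r_k>0$. Let $M$ be the matrix with entries $g(v_i,v_j)+r_i\one_{i=j}$ and let $\Gamma=\one^TM^{-1}\one$. If $\cX$ starts from $\p$, then
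\[
(1-\z\Gamma)e^{-U\Gamma}\leq\E\exp\Big\{-\sum_i\frac{L_{v_i}(U)}{r_i}\Big\}\leq\exp\set{-\frac U{\Gamma^{-1}+\z}}.
\]
\end{lemma}
\begin{proof}
Let $\xi$ be the least eigenvalue of the form $\cE'(f)=\cE(f)+\sum_if(v_i)^2/r_i$ on $L^2(\p)$. Let $f_*>0$ be its eigenfunction, scaled so that $\p(f_*)=1$. By the Feynman-Kac formula and the spectral theorem, the expectation lies between $e^{-U\xi}/\p(f_*^2)$ and $e^{-U\xi}$.

By \eqref{repro}, the minimum of $\cE'(f)$ subject to $\p(f)=1$ is attained at $f=1-\sum_iy_ig(v_i,\cdot)$ with $y=M^{-1}\one$, and it equals $\Gamma$. Hence $\xi\leq\Gamma\leq\xi\p(f_*^2)$. Also $\p(f_*^2)-1\leq\z\cE(f_*)\leq\z\xi\p(f_*^2)$, that is, $1/\p(f_*^2)\geq1-\z\xi$. This gives the lower bound. It also gives $\Gamma^{-1}\geq\xi^{-1}-\z$, and so the upper bound.
\end{proof}

\subsection{Effective resistance on $K_2$}
By \eqref{repro} and Thomson's principle, $g_v$ is the least energy of a unit flow in $K_2$ from $v$ to the measure $\p$. We compare it with a resistance in the local limit of $K_2$.

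Let $\bT$ be the following Galton-Watson tree with independent edge resistances. If $\e_0=0$, every vertex has two children and the resistances are Exp(1). If $\e_0>0$, the offspring law is Poisson($\La$) conditioned to be at least two and the resistances are distributed as $\l|P_e|$, with all parameters evaluated at $\e_0$. Let $R$ be the resistance from the root of $\bT$ to infinity, and put
\[
b=b(\e_0)=\E e^R.
\]

\begin{lemma}\label{core}
The constant $b$ is finite. There is a constant $\b>1$ such that
\begin{enumerate}[(a)]
\item $\z\lesssim N^{-1}\log^2N$ w.h.p.;
\item $\sum_{e\in E(K_1)}(1+\l|P_e|)\max_{v\in P_e}e^{\b g_v}=O_P(N)$;
\item $n_2^{-1}\sum_{v\in V}e^{g_v}\to b$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell_e=\l|P_e|$, the resistance of $P_e$. It is stochastically at most $\l+\text{Exp}(1)$, so w.h.p. $\ell:=\max_e\ell_e\leq2\log N$. Let $\p_1$ be the stationary measure of $K_1$. By Lemma \ref{expander} and Cheeger's inequality we may assume that $K_1$ has spectral gap $\Omega(1)$. For a probability measure $\om$ on $V(K_1)$, let $\th^\om$ be the current from $\om$ to $\p_1$ in $K_1$ with unit resistances. We write $\th^x$ when $\om$ is the point mass at $x$. The gap gives
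\beq{current}{
\sum_e\th^\om(e)^2\lesssim\sum_y\om(y)^2/d_y.
}
A flow $\th$ in $K_1$ is also a flow in $K_2$, where its energy is $\sum_e\ell_e\th(e)^2$. When we add flows we use the triangle inequality for the square root of the energy.

(a) Let $\cE_e$ be the part of $\cE$ that comes from $P_e$. The squared oscillation of a function $f$ on $P_e$ is at most $\ell\cE_e(f)$. Suppose that $\p_1(f)=0$. The gap of $K_1$ gives $\sum_{y\in V(K_1)}d_yf(y)^2\lesssim\ell\cE(f)$. Therefore
\[
\Var_\p f\leq\sum_e\frac{|P_e|}{m_2}\max_{P_e}f^2\lesssim\frac\ell N\Big(\sum_{y\in V(K_1)}d_yf(y)^2+\ell\cE(f)\Big)\lesssim\frac{\ell^2}N\cE(f).
\]

(b) We first show that
\beq{pipi}{
\text{there is a flow from $\p_1$ to $\p$ of energy }O(\ell^3/N)=o(1).
}
The edges of $P_e$ contribute mass $|P_e|/m_2\lesssim\ell/N$ to $\p$. Moving this mass to one end of $P_e$, for every $e$, costs energy $O(\ell^3/N)$. The result is a measure $\om$ with $\om(y)\lesssim d_y\ell/N$. By \eqref{current}, moving $\om$ to $\p_1$ also costs $O(\ell^3/N)$. Reversing the flow gives \eqref{pipi}.

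Let $R_e$ be the effective resistance between the ends of $e$ in $K_1$, with unit resistances. If $e$ is not a bridge, deleting it leaves at least half of every cut. So $K_1-e$ is an expander and its effective resistances are bounded. By the parallel law, $R_e\leq1-2\d$ for a constant $\d>0$.

A bridge cuts off a set of total degree at most $1/\a$. This set contains a cycle, and a given cycle is cut off in this way by $O(1)$ bridges. In the configuration model the expected number of cycles of total degree at most $1/\a$ is $O(1)$. Hence the sum of $\ell_e$ over all bridges is $O_P(1)$.

Let $e=xy$. By reciprocity, $z\mapsto\th^z(e)$ is the potential of the unit current from $x$ to $y$, normalized to have $\p_1$-mean zero. Its values lie in an interval of length $R_e$ that contains $0$, and the ends of this interval are its values at $x$ and $y$. Thus
\[
|\th^z(e)|\leq R_e\ \text{ for all }z,\qquad|\th^x(e)+\th^y(e)|\leq R_e.
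\]
From $v\in P_e$ send half a unit along $P_e$ to each end, and add $\frac12(\th^x+\th^y)$. This is a flow from $v$ to $\p_1$. Its size is $u_{ee'}:=\frac12|\th^x(e')+\th^y(e')|$ on $P_{e'}$ for $e'\neq e$, and at most $u_{ee}:=\frac12(1+R_e)$ on $P_e$. So its energy is at most
\[
\r_e=\sum_{e'}\ell_{e'}u_{ee'}^2.
\]
The numbers $u_{ee'}$ depend only on $K_1$. They are at most $1$, and at most $1-\d$ unless $e'$ is a bridge. Also $\sum_{e'}u_{ee'}^2\lesssim1$ by \eqref{current}. Let $\b'=1/(1-\d)$. With the sum and product taken over the edges that are not bridges,
\[
\E\Big(\exp\Big\{\b'\sum_{e'}\ell_{e'}u_{ee'}^2\Big\}\ \Big|\ K_1\Big)\leq\prod_{e'}\frac{e^{\b'\l u_{ee'}^2}}{1-\b'u_{ee'}^2}\lesssim1.
\]
The bridges contribute a factor $O_P(1)$ uniformly in $e$, so $\sum_ee^{\b'\r_e}=O_P(N)$. Now $\ell_e\leq4\r_e$, and \eqref{pipi} gives $\sqrt{g_v}\leq\sqrt{\r_e}+o(1)$ for $v\in P_e$. So (b) holds for any $\b\in(1,\b')$.

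(c) Choose $v$ uniformly from $V$. Let $B_j$ be the part of $K_2$ found by going out from $v$ in all directions and stopping at the $j$th kernel vertex after $v$. By \eqref{deg} and \eqref{sizes}, $v$ has degree $k\geq2$ with probability asymptotically proportional to $p_k$. A kernel vertex reached along a path has $k\geq2$ further paths with probability asymptotically proportional to $(k+1)p_{k+1}=\La p_k$. Since $n_2$ is concentrated, we may weight the law of $K_2$ given $\bd$ by $n_2$, at a cost $o(1)$ in total variation. Then all path lengths are independent and geometric, provided that a path with $v$ in its interior is split at $v$ into two paths.

Exposing the configuration one pair at a time, we see that for fixed $j$ the graph $B_j$ is a tree w.h.p. Together with the resistances of its paths, it converges in law to the first $j$ generations of $\bT$. Two independent choices of $v$ give independent limits.

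Let $R^{(j)}$ be the resistance between $v$ and the set of leaves of $B_j$. We claim that $g_v-R^{(j)}\to0$ in probability as $n\to\infty$ and then $j\to\infty$. Apply \eqref{repro} and Cauchy-Schwarz to the potential that is $1$ at $v$ and $0$ at the leaves and outside $B_j$. This gives $g_v\geq(1-\p(B_j))^2R^{(j)}$, and $\p(B_j)\to0$ in probability.

For the upper bound, fix $k>j$ and build a flow from $v$ to $\p$ in four stages.
\begin{enumerate}[(i)]
\item Use the unit current from $v$ to the leaves of $B_j$. It has energy $R^{(j)}$. Let $\om$ be the measure it puts on the leaves, and let $D_j$ be the least resistance of a path from $v$ to a leaf. Every edge on the way to a leaf $y$ carries at least $\om(y)$. So $\sum_y\om(y)^2\leq\max_y\om(y)\leq(R^{(j)}/D_j)^{1/2}$.
\item Continue to the leaves of $B_k$, splitting equally at every kernel vertex. Given $K_1$ and $B_j$, the expected energy is $O(\sum_y\om(y)^2)$. The resulting measure $\om'$ has $\sum_y\om'(y)^2\leq2^{j-k}$.
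\item Use $\th^{\om'}$, which is determined by $K_1$ and $B_j$. By \eqref{current}, its conditional expected energy is $O(2^{j-k}(1+\l|E(B_j)|))$.
\item Use \eqref{pipi}.
\end{enumerate}
In $\bT$ we have $R^{(j)}\uparrow R$, and $\E R<\infty$ by equal splitting. Also $D_j\to\infty$ almost surely. For $\e_0>0$ this is clear, and for $\e_0=0$ it says that the Yule process does not explode. Letting $n$, then $k$, then $j$ tend to infinity proves the claim.

It follows that the empirical distribution of $(g_v)_{v\in V}$ converges in probability to the law of $R$. By (b), $n_2^{-1}\sum_ve^{\b g_v}=O_P(1)$. Fatou's lemma now gives $b<\infty$, and truncation gives (c).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{prf}
Define
\beq{kappa}{
\k=\k(\e_0)=\log\brac{\sqrt{\frac\p2}\;a(\e_0)\,b(\e_0)\lim_{\e\to\e_0}\frac{\l(c-\m)(1-\m)}{c\,\e^3}}.
}
For $\e_0=0$ the limit is $2$, which gives the value stated in the introduction. We first prove Theorem \ref{main} with $\k(\e_0)$ in place of $\k(\e)$. By Theorem \ref{contig} it is enough to do so for $H$. By \eqref{sizes} and Lemma \ref{core}, we may fix a connected core $K_2$ with the following properties.

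\medskip\noindent
Assumed properties of $K_2$:
\begin{enumerate}[({P}1)]
\item The formulas for $m_1,m_2,n_2$ in \eqref{sizes} hold up to factors $1+O(N^{-1/3})$.
\item $\z\lesssim N^{-1}\log^2N$.
\item $\sum_e(1+\l|P_e|)\max_{v\in P_e}e^{\b g_v}\leq N\log\log N$. Consequently $\sum_vd_ve^{\b g_v}\lesssim n_2\log\log N$ and $\max_vg_v\leq\log N$.
\item $\sum_ve^{g_v}\approx bn_2$.
\end{enumerate}
The trees remain random. Without a subscript, $\Pr$ and $\E$ now refer to the trees together with a walk started from $\p$. With a subscript they refer to the walk alone, given $H$. Let
\[
U(x)=\tfrac14\log N\,(\log N+\log\log N+2\k+2x),\qquad x_N=5\log\log N.
\]
Thus $Y\leq x$ if and only if $\t_{cov}\leq4\s nU(x)$. In Sections \ref{oncore} and \ref{clock} we take $U=U(x)$ with $|x|\leq x_N$, and all estimates are uniform in $x$. We have $2\sqrt U=\log N+\frac12\log\log N+\k+x+o(1)$. So \eqref{h}, (P1) and \eqref{kappa} give
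\beq{calib}{
ab\l n_2h(U)\approx e^{-x}.
}

\subsection{Local times on the core}\label{oncore}
Write $L_v=L_v(U)$. Lemma \ref{FVL} with $k=1$ gives
\beq{one}{
\E e^{-L_v/r}\leq e^{-U/(r+g_v+\z)},\qquad\text{and hence}\qquad\E h(L_v)\leq e^{g_v+\z}h(U).
}
We first show that every local time is large enough for Lemma \ref{trees} to apply. A union bound over $V$ is not available, since $n_2$ can be far larger than any power of $N$. We use chaining instead, as in \cite{BDNP}.

\begin{lemma}\label{minimum}
With probability $1-N^{-\Omega(1)}$ we have $\min_{v\in V}L_v\gtrsim U$.
\end{lemma}
\begin{proof}
Let $2^{i_0}$ be the largest power of two not exceeding $\max(1,1/\l)$. For $0\leq i\leq i_0$, let $A_i$ consist of $V(K_1)$ and every $2^{i_0-i}$th vertex of each $P_e$, counted from a fixed end. Then $|A_i|\lesssim2^iN$ and $A_{i_0}=V$. Each vertex of $A_{i+1}$ is within resistance $2^{-i}$ of a vertex of $A_i$.

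Fix $\d>0$ with $(1-\sqrt\d)\sqrt\b>1$. Apply Markov's inequality to \eqref{one} with $r=\sqrt{\d U/\b}$, and use $U/y\geq2\sqrt{\b U}-\b y$. This gives
\[
\Pr(L_v\leq\d U)\leq\exp\set{\b(g_v+\z)-2(1-\sqrt\d)\sqrt{\b U}}\leq e^{\b g_v}N^{-1-\Omega(1)}.
\]
The path $P_e$ contains $O(1+\l|P_e|)$ vertices of $A_0$. So by (P3), with probability $1-N^{-\Omega(1)}$ we have $L_v\geq\d U$ throughout $A_0$.

Put $y_0=\d U$ and $\sqrt{y_{i+1}}=\sqrt{y_i}-2^{-i/4}\sqrt{\d U}/20$, so that $y_i\geq\d U/4$ for all $i$. By \eqref{kklv}, the probability that $L\geq y_i$ throughout $A_i$ but $L<y_{i+1}$ somewhere in $A_{i+1}$ is $O(2^iN\exp\{-2^{i/2}\d U/400\})$. The sum of these bounds is $e^{-\Omega(\log^2N)}$.
\end{proof}

\begin{lemma}\label{LLN}
With probability $1-N^{-\Omega(1)}$ we have $\sum_{v\in V}h(L_v)\approx bn_2h(U)$.
\end{lemma}
\begin{proof}
We use a truncated second moment. Let
\[
I=[\tfrac12\sqrt U,2\sqrt U],\qquad V'=\set{v\in V:g_v\leq\tfrac1{100}\log N},\qquad Z_v=\int_Ie^{-r-L_v/r}\,dr,
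\]
and let $Z=\sum_{v\in V'}Z_v$. Suppose that $k\leq2$ and all $r_i\in I$ in Lemma \ref{FVL}. Then $\Gamma\leq\sum_i1/r_i\leq4/\sqrt U$, so the expectation in that lemma is $(1+O(\z))e^{-U\Gamma}$. For $v\in V'$ it follows that
\[
\E Z_v=(1+O(\z))\,e^{g_v}\int_{I+g_v}e^{-r-U/r}\,dr=\big(1+O(N^{-\Omega(1)})\big)e^{g_v}h(U),
\]
because $I+g_v$ contains $[0.6\sqrt U,2\sqrt U]$. By (P3), $\sum_{v\notin V'}e^{g_v}\leq N^{-\Omega(1)}n_2$. Hence (P4) gives $\E Z\approx bn_2h(U)$. By \eqref{one}, the nonnegative variable $\sum_vh(L_v)-Z$ has mean at most $N^{-\Omega(1)}n_2h(U)$. By the inequalities of Markov and Chebyshev, it remains to show that $\Var Z\leq N^{-\Omega(1)}(\E Z)^2$.

Take $v,w\in V'$ and $r,r'\in I$, and put $A=r+g_v$ and $B=r'+g_w$. With $y=(1/A,1/B)^T$, the quantity $\Gamma$ of Lemma \ref{FVL} satisfies
\[
\Gamma\geq2\cdot\one^Ty-y^TMy=\frac1A+\frac1B-\frac{2g(v,w)}{AB}.
\]
Since $AB\geq U/4$, integration over $r,r'$ gives $\E(Z_vZ_w)\leq(1+O(\z))e^{8|g(v,w)|}\,\E Z_v\,\E Z_w$. Each of $g_v,g_w,|g(v,w)|$ is at most $\frac1{100}\log N$, so
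\[
\Var Z\lesssim\z(\E Z)^2+N^{1/10}h(U)^2\sum_{v,w\in V}|g(v,w)|.
\]
Finally,
\[
\sum_{v,w}\p_v\p_wg(v,w)^2=\sum_j\xi_j^{-2}\leq\z\sum_v\p_vg_v\leq N^{-1+o(1)}.
\]
As $\p_v\gtrsim1/n_2$, Cauchy-Schwarz gives $\sum_{v,w}|g(v,w)|\leq N^{-1/2+o(1)}n_2^2$. Thus $\Var Z\lesssim N^{-1/3}(\E Z)^2$.
\end{proof}

The trees are independent of $\cX$. So Lemmas \ref{trees}, \ref{minimum} and \ref{LLN}, together with \eqref{calib}, show that with probability $1-N^{-\Omega(1)}$,
\beq{mean}{
\sum_v\E\big(q_v(L_v)\mid\cX\big)\approx e^{-x},\qquad\sum_v\E\big(q_v(L_v)^2\mid\cX\big)=o(e^{-x}).
}

\begin{lemma}\label{quenched}
Let $\Delta=\log^{3/4}N$ and suppose that $x$ converges to a real number $x_0$. Then, in probability,
\[
\sum_vq_v(L_v)\to e^{-x_0},\qquad\sum_vq_v(L_v+\Delta)\to e^{-x_0},\qquad\max_vq_v(L_v)\to0.
\]
Furthermore $\sum_v(1+\sqrt{g_v})\,q_v(L_v)=O_P(\log\log N)$.
\end{lemma}
\begin{proof}
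Given $\cX$ the terms $q_v(L_v)$ are independent, so the first and third limits follow from \eqref{mean}. On the event of Lemma \ref{minimum} we have $h(L_v+\Delta)\approx h(L_v)$ uniformly in $v$, by \eqref{h}. So \eqref{mean} also holds with $L_v+\Delta$ in place of $L_v$, which gives the second limit. By Lemma \ref{trees}, \eqref{one} and (P3), the expectation of the last sum on the same event is
\[
O\Big(\l h(U)\sum_v(1+\sqrt{g_v})e^{g_v}\Big)=O(\log\log N).\qedhere
\]
\end{proof}

\subsection{The clock and the starting vertex}\label{clock}

\begin{lemma}\label{time}
$\Pr(|\cT(U)-4\s nU|>n)\leq N^{-1+o(1)}$.
\end{lemma}
\begin{proof}
We have $\l\cT(U)=2m_2U+\sum_{v\in V}J_v$, where $J_v=\sum_{yy'\in E(T_v)}(L_y+L_{y'})$. Given $\cX$ and $T_v$, the increments of $L$ along the edges of $T_v$ are uncorrelated, with mean $0$ and variance $2\l L_v$. The increment on the edge above $y$ has coefficient $2|T_y|-1$ in $J_v$. So $J_v$ has conditional mean $2(|T_v|-1)L_v$ and conditional variance at most $8\l L_v\sum_{y\in T_v}|T_y|^2$. By \eqref{moments},
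\[
\E(J_v\mid\cX)=\frac{2\m L_v}{1-\m},\qquad\Var(J_v\mid\cX)\lesssim\l^{-3}(L_v^2+L_v).
\]
The $J_v$ are independent given $\cX$. Since $\E L_v=U$, (P1) gives
\[
\E\cT(U)=\frac{2U}\l\brac{m_2+\frac{\m n_2}{1-\m}}=\big(1+O(N^{-1/3})\big)4\s nU=4\s nU+o(n).
\]
The spectral expansion gives $\Var L_v\leq2Ug_v\lesssim U^2$ and $\Var\sum_vL_v\leq2U\z\sum_v\p_v^{-1}\lesssim U\z n_2^2$. Therefore
\[
\Var\,\cT(U)\lesssim\l^{-5}n_2U^2+\l^{-4}U\z n_2^2\leq n^2N^{-1+o(1)},
\]
and Chebyshev's inequality applies.
\end{proof}

The next lemma says that one unit of the clock is enough to forget the starting point, and that it costs little time.

\begin{lemma}\label{start}
\begin{enumerate}[(a)]
\item From any starting vertex $z\in V(H)$, the law of $\cX_1$ is within $1/N$ of $\p$ in total variation, and $\E_zL_v(1)\leq1+\sqrt{g_v\log N}$ for all $v\in V$.
\item W.h.p., $\max_{z\in V(H)}\E_z\cT(1)=o(n\log N)$.
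\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $z\in T_w$, so that $\cX_0=w$. The squared $L^2(\p)$ distance of the density of $\cX_1$ from $1$ is $\sum_je^{-2\xi_j}f_j(w)^2\leq g_we^{-1/\z}\leq N^{-2}$. Also
\[
\E_zL_v(1)=1+\sum_j(1-e^{-\xi_j})\frac{f_j(w)f_j(v)}{\xi_j}\leq1+\sqrt{g_wg_v}.
\]
(b) The expected time to get from $z$ to $w$ is the sum of $2|T_y|-1$ over the vertices $y\neq w$ of the path between them. By \eqref{height}, w.h.p. all trees have depth at most $2\l^{-1}\log N$. By \eqref{moments}, $\sum_{y\in V(H)}|T_y|^2=O_P(N\l^{-5})$. So by Cauchy-Schwarz this expected time is $O_P(\l^{-3}\sqrt{N\log N})$ uniformly in $z$, which is $o(n)$ w.h.p. By (a), the rest of $\cT(1)$ has expectation at most
\[
\l^{-1}\sum_{v\in V}(d_v+2|T_v|)\big(1+\sqrt{g_v\log N}\big).
\]
This bound does not depend on $z$. By (P3), its mean over the trees is $O(n\sqrt{\log N}\log\log N)$.
\end{proof}

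\subsection{The limit law}
We now prove part (a) of Theorem \ref{main}. Fix $x$, let $U=U(x)$, and start the walk at any $z\in V(H)$. Let $L^0,L',L''$ be the local times gathered while the clock is in $[0,1]$, $[1,U]$ and $[2,U]$ respectively. Since $q_v$ is nonincreasing,
\beq{three}{
\sum_vq_v(L_v'+\Delta)-\sum_vq_v(L_v'')\one_{L_v^0>\Delta}\leq\sum_vq_v(L_v(U))\leq\sum_vq_v(L_v').
}
By Lemma \ref{start}(a), each of the following holds up to an error $1/N$ in total variation. The vector $L'$ is distributed as $L(U-1)$ for a walk started from $\p$. The vector $L''$ is distributed as $L(U-2)$ for such a walk, and is independent of $L^0$. The same lemma gives
\[
\Pr_z(L_v^0>\Delta)\leq(1+\sqrt{g_v})\log^{-1/4}N.
\]
So, once $L''$ is made independent of $L^0$, the subtracted sum in \eqref{three} has conditional mean at most $\log^{-1/4}N\sum_v(1+\sqrt{g_v})q_v(L_v'')$ given $H$ and $L''$.

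These comparisons involve only the walk started from $\p$, and so they are uniform in $z$. Lemma \ref{quenched} applies to $U-1$ and $U-2$, both of which have the form $U(x+o(1))$. An event with $\Pr$-probability $o(1)$ has $\Pr_\p$-probability $o(1)$ w.h.p., by Markov's inequality. We conclude that w.h.p. $H$ has the following property: uniformly in $z$, with $\Pr_z$-probability $1-o(1)$,
\[
\sum_vq_v(L_v(U))=e^{-x}+o(1)\qquad\text{and}\qquad\max_vq_v(L_v(U))=o(1).
\]
Now use \eqref{product}. If $z\notin V$, the initial passage to the core can only increase the factor of the tree containing $z$, and this factor is already $1-o(1)$. Hence w.h.p.
\[
\max_z\big|\Pr_z\big(\t_{cov}\leq\cT(U(x))\big)-e^{-e^{-x}}\big|=o(1).
\]
Write $\cT(U)=\cT(1)+(\cT(U)-\cT(1))$. Lemmas \ref{time} and \ref{start} show that w.h.p., uniformly in $z$, we have $\cT(U(x))=4\s nU(x)+o(n\log N)$ with $\Pr_z$-probability $1-o(1)$. Changing $x$ by $\d$ changes $4\s nU(x)$ by $2\d\s n\log N$, and $\s\asymp1$. So $\max_z|\Pr_z(Y\leq x)-e^{-e^{-x}}|\to0$ in probability for each $x$. The limit is a continuous distribution function, so the convergence is uniform in $x$.

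\subsection{The expectation}
We turn to part (b). Average \eqref{product} over the trees, and use \eqref{mean} and Lemma \ref{time}. For $|x|\leq x_N$ this gives
\[
\Pr(Y>x+1)\leq2e^{-x}+N^{-\Omega(1)},\qquad\Pr(Y<x-1)\leq\exp\{-e^{-x}/2\}+N^{-\Omega(1)}.
\]
Consequently
\beq{tails}{
\Pr(|Y|>x)\lesssim e^{-x}\qquad(0\leq x\leq x_N).
}
In particular, w.h.p. $\Pr_\p(|Y|>x_N)\leq\log^{-4}N$. By part (a), w.h.p. the walk covers $H$ within time $4\s nU(1)$ with probability at least $1/2$, whatever its start. The Markov property then gives $\E_\p\t_{cov}^2\lesssim(n\log^2N)^2$, and so $\E_\p Y^2\lesssim\log^2N$. By Cauchy-Schwarz, w.h.p.
\[
\E_\p\big(|Y|\one_{|Y|>x_N}\big)\lesssim1/\log N.
\]
For fixed $A\geq1$, \eqref{tails} shows that the mean of $\E_\p(|Y|\one_{A<|Y|\leq x_N})$ over the trees is $O(Ae^{-A})$. Part (a) gives the limit of $\E_\p(Y\one_{|Y|\leq A})$. Letting $A\to\infty$, we see that $\E_\p Y$ converges in probability to the mean $\g$ of the Gumbel law.

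Applying the strong Markov property at $\cT(1)$ and using Lemma \ref{start}, we get w.h.p.
\[
\E_\p\t_{cov}\leq C_H\leq o(n\log N)+\E_\p\t_{cov}+C_H/N.
\]
Thus $C_H=\E_\p\t_{cov}+o(n\log N)$, which is (b).

This proves Theorem \ref{main}, with $\k(\e_0)$ in place of $\k(\e)$, whenever $\e\to\e_0$. To see that $\k$ is continuous, take positive numbers $\e_j\to\e_0$ and let $\e(n)=\e_{j(n)}$, where $j(n)$ runs through all positive integers. If it does so slowly enough, then $N\to\infty$ and (b) holds both with $\k(\e_{j(n)})$ and with $\k(\e_0)$. Hence $\k(\e_j)\to\k(\e_0)$. We may therefore replace $\k(\e_0)$ by $\k(\e)$. The case of an arbitrary bounded sequence $\e(n)$ follows by passing to convergent subsequences.\qed

\end{document}
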